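\documentclass[11pt,twoside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sR}{\mathscr{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\bf P\'olya's conjecture up to $\epsilon$-loss and the remainder
of Weyl's law via plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract}. Jiang and Lin proved that the Dirichlet eigenvalues of
a bounded Lipschitz domain $\Omega\subset\rn$ satisfy P\'olya's inequality up to
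a factor $1+\epsilon$ above an explicit threshold. We give a short proof, which
at the same threshold yields the factor $1+\epsilon/n$. It rests on the estimate
\[
\left|\cN_\Omega(\lambda)-\frac{|\Omega|\omega(n)}{(2\pi)^n}\lambda^{n/2}\right|
\le \frac{22n\,\omega(n)}{(2\pi)^n}\,\lambda^{\frac{n-1}2}
\int_\Omega\min\left\{\sqrt\lambda,\frac1{\dist(x,\partial\Omega)}\right\}dx
\]
for the counting function, valid for every bounded open set and every
$\lambda>0$. We derive it from Plancherel's theorem, Bessel's inequality and an
integration by parts. No decomposition into cubes, lattice point count,
comparison of domains or Tauberian theorem is needed.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Weyl's law and P\'olya's conjecture}

Throughout, $\Omega\subset\rn$ is a bounded open set, $n\ge2$, and
$0<\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of its Dirichlet
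Laplacian. We write $\omega(n)$ for the volume of the unit ball and put
\[
\cN_\Omega(\lambda)=\#\{j:\lambda_j\le\lambda\},\qquad
L_n=\frac{\omega(n)}{(2\pi)^n},\qquad
R_\Omega(\lambda)=\cN_\Omega(\lambda)-L_n|\Omega|\lambda^{n/2}.
\]

Weyl's law \cite{Weyl} says that $R_\Omega(\lambda)=o(\lambda^{n/2})$. For
sufficiently regular domains Courant \cite{Courant} improved this to
$O(\lambda^{(n-1)/2}\ln\lambda)$, and Seeley \cite{Seeley} removed the logarithm
when the boundary is smooth.

P\'olya \cite{Polya54} conjectured that $R_\Omega\le0$, that is,
$k\le L_n|\Omega|\lambda_k^{n/2}$ for all $k$. This is known for tiling domains
\cite{Polya61} and balls \cite{FLPS}, and a proof for simply connected planar
domains was recently announced by Tang and Wang \cite{TW}. The general case is
open. Berezin \cite{Berezin} and Li and Yau \cite{LY} obtained the inequality on
all domains up to the factor $(1+2/n)^{n/2}$. This factor has been lowered by
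Wang and Xie \cite{WX} and, in the plane, by Speciel \cite{Speciel}.

Jiang and Lin \cite{JL} showed that on Lipschitz domains the factor is at most
$1+\epsilon$ above an explicit threshold. Such a statement comes from a
non-asymptotic bound on $R_\Omega$, and there are two established ways to obtain
one. The first cuts the domain into Whitney cubes, counts lattice points for each
cube, and adds the errors over all scales. Netrusov and Safarov \cite{NS} do this
with Dirichlet--Neumann bracketing, while Jiang and Lin do it in the complement
of $\Omega$ in a rectangle. The second applies a Tauberian theorem to the wave or
heat kernel in the interior and treats a boundary layer separately; see Safarov
\cite{Safarov} and Frank and Larson \cite{FL}. The Fourier argument of Li and Yau
is much shorter than either, but it is designed for sums of eigenvalues.

\begin{quest}\label{question}
Does the argument of Li and Yau also give an explicit estimate for
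$R_\Omega(\lambda)$ of Courant's order?
\end{quest}

We show that it does, once one inequality for plane waves is added to it.

\subsection{P\'olya's conjecture up to $\epsilon$-loss and the remainder estimate}

The width of $\Omega$ is the least distance between two parallel hyperplanes
enclosing it. For a Lipschitz domain of width $w$ and surface area
$|\partial\Omega|$, let $C_{Lip}(\Omega)\ge1$ be, as in \cite{JL}, a constant
such that
\begin{equation}\label{clip}
|\{x\in\rn:\dist(x,\partial\Omega)\le t\}|
\le C_{Lip}(\Omega)|\partial\Omega|\,t,\qquad 0<t<w.
\end{equation}
The following is \cite[Theorem 1.3]{JL}, with $1+\epsilon$ improved to
$1+\epsilon/n$.

\begin{thm}\label{thm-loss}
Let $\Omega\subset\rn$ be a bounded Lipschitz domain of width $w$, and let
$0<\epsilon<1$. Set
\[
S=C_{Lip}(\Omega)\left(2n\diam(\Omega)^{n-1}+|\partial\Omega|\right).
\]
If $\Omega$ is convex, one may take $S=2n\diam(\Omega)^{n-1}$ instead. Let
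$\Lambda\ge w^{-2}$ be the solution of
\begin{equation}\label{threshold}
\frac{S}{|\Omega|\sqrt\Lambda}
\left(\frac\pi2+5n^2\pi\log_2\frac{10w\sqrt\Lambda}{\pi}\right)=\epsilon .
\end{equation}
Then every eigenvalue $\lambda_k\ge\Lambda$ satisfies
\[
k\le\left(1+\frac\epsilon n\right)L_n|\Omega|\lambda_k^{n/2}.
\]
\end{thm}

We deduce it from an estimate that requires no regularity of the boundary. Let
$d(x)=\dist(x,\partial\Omega)$ and
\[
\Omega_t=\{x\in\Omega:d(x)<t\},\qquad
M(\mu)=\int_0^\mu|\Omega_{1/s}|\,ds=\int_\Omega\min\{\mu,1/d(x)\}\,dx .
\]

\begin{thm}\label{thm-remainder}
For every bounded open set $\Omega\subset\rn$ and every $\mu>0$,
\[
-6nL_n\mu^{n-1}M(\mu)\le R_\Omega(\mu^2)\le 22nL_n\mu^{n-1}M(\mu).
\]
\end{thm}

Apart from the values of the constants, this inequality is due to Netrusov and
Safarov \cite[Theorem 1.8]{NS}. Our contribution is the proof, together with the
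constants $6n$ and $22n$ that it produces.

\begin{cor}\label{cor-log}
Suppose that $\Omega$ lies between two parallel hyperplanes at distance $w$, and
that $|\Omega_t|\le At$ for $0<t<w$. Then for all $\mu\ge1/w$,
\[
-6nL_nA\,\mu^{n-1}\ln(ew\mu)\le R_\Omega(\mu^2)\le 22nL_nA\,\mu^{n-1}\ln(ew\mu).
\]
When $w$ is the width, $A=C_{Lip}(\Omega)|\partial\Omega|$ is admissible for
Lipschitz domains, and $A=|\partial\Omega|$ is admissible for convex domains.
\end{cor}

\subsection{The method and plan of the paper}

The Fourier transforms of the eigenfunctions with $\lambda_j\le\mu^2$ have total
squared mass $\cN_\Omega(\mu^2)$. The part of this mass in the ball $|\xi|<\mu$
is at most $L_n|\Omega|\mu^n$, exactly P\'olya's bound. This is the observation
of Li and Yau \cite{LY}. It remains to control the mass that crosses the sphere
$|\xi|=\mu$. For this we show that the plane wave $e^{ix\cdot\xi}$ is carried by
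the eigenfunctions with $|\sqrt{\lambda_j}-|\xi||<s$, up to a squared error
of at most $6|\Omega_{1/s}|$. Integration in $s$ then produces $M(\mu)$.

Several ingredients have appeared before. Plane waves cut off near the boundary
serve as trial functions for eigenvalue sums in Kr\"oger \cite{Kroger} and in
Harrell, Provenzano and Stubbe \cite{HPS}. Wang and Xie \cite{WX} apply Bessel's
inequality for the gradients of the eigenfunctions to plane waves without a
cutoff. Counting by summing squared Fourier coefficients in two ways is familiar
from density theorems of Landau's type \cite{Landau}; see Iosevich and
Kolountzakis \cite{IK} for a version with a remainder. We have not seen
Lemma \ref{lem-wave}, or its use for the counting function, in earlier work.

Section 2 proves the plane wave inequality, and Section 3 proves the three
results above. Section 4 is a supplement, not used in those proofs. It relates
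Corollary \ref{cor-log} to the remainder estimates of \cite{JL}, which involve an
enclosing rectangle. The results of \cite{JL} on strip-tiling domains are a
separate matter and are not treated here.

\section{An estimate for plane waves}

Let $(u_j)$ be a real orthonormal basis of $L^2(\Omega)$ consisting of Dirichlet
eigenfunctions, and put
\[
\mu_j=\sqrt{\lambda_j},\qquad
p_j(\xi)=(2\pi)^{-n}\left|\int_\Omega e^{ix\cdot\xi}u_j(x)\,dx\right|^2 .
\]
The extension of $u_j$ by zero belongs to $H^1(\rn)$. Plancherel's theorem in
$\rn$ and Parseval's identity in $L^2(\Omega)$ therefore give
\begin{equation}\label{identities}
\int_{\rn}p_j\,d\xi=1,\qquad
\int_{\rn}|\xi|^2p_j\,d\xi=\mu_j^2,\qquad
\sum_jp_j(\xi)=\frac{|\Omega|}{(2\pi)^n}.
\end{equation}

\begin{lem}\label{lem-wave}
For all $\xi\in\rn$ and $s>0$,
\[
\sum_{j:\ |\mu_j-|\xi||\ge s}p_j(\xi)\le V(s):=
\frac{(1+\sqrt2)^2}{(2\pi)^n}\,|\Omega_{1/s}| .
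\]
\end{lem}

\begin{proof}
The function $\chi=\min\{1,sd\}$ is Lipschitz and vanishes on $\partial\Omega$,
so $\chi\in H^1_0(\Omega)$. In the norm of $L^2(\Omega)$,
\[
\|1-\chi\|^2\le|\Omega_{1/s}|,\qquad \|\nabla\chi\|^2\le s^2|\Omega_{1/s}|.
\]
Put $f=e^{ix\cdot\xi}\chi$ and $g=e^{ix\cdot\xi}\nabla\chi$, so that
$\nabla f=i\xi f+g$, and let $c_j=\int_\Omega fu_j$. The eigenvalue equation and
an integration by parts give
\[
\mu_j^2c_j=\int_\Omega\nabla f\cdot\nabla u_j
=\int_\Omega g\cdot\nabla u_j-i\xi\cdot\int_\Omega u_j\nabla f
=\int_\Omega g\cdot\nabla u_j-i\xi\cdot\int_\Omega u_jg+|\xi|^2c_j .
\]
With $a_j=\left|\int_\Omega g\cdot\nabla u_j/\mu_j\right|$ and
$b_j=\left|\int_\Omega u_jg\right|$, it follows that
\[
\left|\mu_j^2-|\xi|^2\right||c_j|\le\mu_ja_j+|\xi|b_j
\le(\mu_j+|\xi|)\max\{a_j,b_j\}.
\]
Both $(\nabla u_j/\mu_j)$ and $(u_j)$ are orthonormal families. Dividing by
$\mu_j+|\xi|$ and applying Bessel's inequality, we get
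\[
\sum_j(\mu_j-|\xi|)^2|c_j|^2\le\sum_j(a_j^2+b_j^2)\le2\|g\|^2
\le2s^2|\Omega_{1/s}|.
\]
Hence $\|Pf\|^2\le2|\Omega_{1/s}|$, where $P$ is the orthogonal projection onto
the closed span of the $u_j$ with $|\mu_j-|\xi||\ge s$. Consequently
\[
\|Pe^{ix\cdot\xi}\|\le\|Pf\|+\|1-\chi\|\le(1+\sqrt2)\,|\Omega_{1/s}|^{1/2},
\]
which is the assertion.
\end{proof}

\section{Quantitative remainder estimate}

\begin{proof}[Proof of Theorem \ref{thm-remainder}]
Put
\[
k=\cN_\Omega(\mu^2),\qquad F=\sum_{j\le k}p_j,\qquad
E=n\omega(n)\mu^{n-1}\int_0^\mu V(s)\,ds .
\]
Then $E=(1+\sqrt2)^2nL_n\mu^{n-1}M(\mu)$. Since $(1+\sqrt2)^2<6$ and
$(1+e)(1+\sqrt2)^2<22$, it suffices to show that
\[
-E\le k-L_n|\Omega|\mu^n\le(1+e)E .
\]

{\bf Step 1. Lower bound for the counting function.}
If $|\xi|<\mu$ and $j>k$, then $\mu_j-|\xi|>\mu-|\xi|$. By \eqref{identities} and
Lemma \ref{lem-wave}, $F(\xi)\ge(2\pi)^{-n}|\Omega|-V(\mu-|\xi|)$. Integration in
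polar coordinates yields
\[
k\ge\int_{|\xi|<\mu}F\,d\xi\ge L_n|\Omega|\mu^n-E .
\]

{\bf Step 2. Upper bound for the counting function.}
Let $\delta=\mu/n$. By \eqref{identities} and the Cauchy--Schwarz inequality,
$\int|\xi|p_j\,d\xi\le\mu_j$, and so
\[
1\le\int_{\rn}\left(1+\frac{\mu_j-|\xi|}{\delta}\right)p_j(\xi)\,d\xi .
\]
For $j\le k$ the bracket is at most $1$ where $|\xi|\ge\mu$, and at most $0$
where $|\xi|\ge\mu+\delta$. Summing over $j\le k$, we obtain
\[
k\le\int_{|\xi|<\mu}F\,d\xi+\int_{\mu<|\xi|<\mu+\delta}F\,d\xi
+\frac1\delta\int_{|\xi|<\mu}\sum_{j\le k}(\mu_j-|\xi|)_+\,p_j(\xi)\,d\xi .
\]
The first term is at most $L_n|\Omega|\mu^n$ by \eqref{identities}. In the
second, Lemma \ref{lem-wave} gives $F(\xi)\le V(|\xi|-\mu)$, so this term is at
most
\[
n\omega(n)(\mu+\delta)^{n-1}\int_0^\delta V(s)\,ds\le eE .
\]
In the third, $\mu_j\le\mu$ and Lemma \ref{lem-wave} give
\[
\sum_{j\le k}(\mu_j-|\xi|)_+\,p_j(\xi)
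=\int_0^\mu\sum_{j\le k:\ \mu_j-|\xi|\ge s}p_j(\xi)\,ds\le\int_0^\mu V(s)\,ds ,
\]
so this term is at most $\delta^{-1}\omega(n)\mu^n\int_0^\mu V(s)\,ds=E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-log}]
Since $d\le w/2$ in $\Omega$, we have $\Omega_t=\Omega$ for $t>w/2$. Hence
$|\Omega_t|\le A\min\{t,w\}$ for all $t>0$. For $\mu\ge1/w$ this gives
\[
M(\mu)\le A\int_0^\mu\min\{1/s,w\}\,ds=A\ln(ew\mu),
\]
and Theorem \ref{thm-remainder} applies.

The value of $A$ for Lipschitz domains comes from \eqref{clip}. If $\Omega$ is
convex, so are the sets $\{x\in\Omega:d(x)>\tau\}$. Surface area is monotone
under inclusion of convex sets, so their boundaries have area at most
$|\partial\Omega|$. The coarea formula then gives
$|\Omega_t|\le|\partial\Omega|\,t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-loss}]
A convex domain lies in a cube of side $\diam(\Omega)$, and therefore has
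$|\partial\Omega|\le2n\diam(\Omega)^{n-1}$. Thus Corollary \ref{cor-log} holds
with $A=S$ in both cases.

Because $10/\pi>e$, the function $h(\mu)=\mu^{-1}\ln(10w\mu/\pi)$ decreases on
$[1/w,\infty)$. So the left side of \eqref{threshold} decreases to $0$ on
$[w^{-2},\infty)$. It exceeds $1$ at $w^{-2}$, since $|\Omega|\le Sw$. Hence
$\Lambda$ exists and is unique.

If $\lambda_k\ge\Lambda$, then $k\le\cN_\Omega(\lambda_k)$ and
Corollary \ref{cor-log} give
\[
\frac{k}{L_n|\Omega|\lambda_k^{n/2}}-1
\le\frac{22nS}{|\Omega|}\,h(\sqrt{\lambda_k})
\le\frac{22nS}{|\Omega|}\,h(\sqrt\Lambda)\le\frac\epsilon n .
\]
The last inequality follows from \eqref{threshold} and $22<5\pi/\ln2$.
\end{proof}

\section{Estimates with an enclosing rectangle}

The lower bounds for $k$ in \cite[Theorem 1.5 and Corollary 1.6]{JL} follow from
Corollary \ref{cor-log} on letting $\mu\uparrow\sqrt{\lambda_k}$, since
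$\lambda_k>\pi^2/w^2$. The upper bounds there are expressed through the
complement of $\Omega$ in a rectangle. To obtain bounds of that form we borrow
from \cite{JL} the idea of subtracting the counting function of the complement.

\begin{prop}\label{prop-rect}
Let $\Omega$ be a Lipschitz domain contained in an open rectangle
$\sR=\sR_{n-1}\times(0,w)$, and let $U=\sR\setminus\overline\Omega$. Suppose that
$|U_t|\le A't$ for $0<t<w$. Then for every $k$, with $\mu=\sqrt{\lambda_k}$,
\[
k\le L_n|\Omega|\mu^n
+L_n\mu^{n-1}\left(6nA'\ln(ew\mu)-\gamma_n|\sR_{n-1}|\right),
\]
where $\gamma_2=2/3$ and $\gamma_n=\pi/2$ for $n\ge3$. If $\Omega$ is convex,
$A'=2|\partial\sR\setminus\partial\Omega|$ is admissible.
\end{prop}

\begin{proof}
By domain monotonicity, $m:=w\mu/\pi>1$ and
$k\le\cN_{\sR}(\mu^2)-\cN_U(\mu^2)$. In view of Corollary \ref{cor-log} for $U$,
it is enough to show that
\begin{equation}\label{rect}
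\cN_{\sR}(\mu^2)\le L_n|\sR_{n-1}|\mu^{n-1}(\pi m-\gamma_n).
\end{equation}
Let $\phi(t)=(1-t^2/m^2)_+^{(n-1)/2}$, so that $L_{n-1}\int_0^m\phi=\pi mL_n$.
Bounding the number of lattice points in the first $n-1$ directions by a volume
gives
\[
\cN_{\sR}(\mu^2)\le L_{n-1}|\sR_{n-1}|\mu^{n-1}\sum_{j\ge1}\phi(j).
\]
Now $\sum_{j\ge1}\phi(j)=\int_0^m\lfloor t\rfloor\,|\phi'|\,dt$ and
$\int_0^m\phi=\int_0^mt\,|\phi'|\,dt$. Writing $\{t\}=t-\lfloor t\rfloor$, we see
that \eqref{rect} follows from
\begin{equation}\label{frac}
\int_0^m\{t\}\,|\phi'|\,dt\ge\frac{\gamma_n}{\pi m}\int_0^mt\,|\phi'|\,dt .
\end{equation}

We have $\int_0^a\{t\}\,t\,dt\ge a^2/6$ for $a\ge1$. Indeed, the integral of
$(\{t\}-\frac13)t$ equals $j/6$ over $[j-1,j]$, and is at least
$-(\lfloor a\rfloor+1)/18$ over $[\lfloor a\rfloor,a]$. If $n=2$, then
$|\phi'|\ge t/m^2$, so the left side of \eqref{frac} is at least $1/6$, which is
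the value of the right side. If $n\ge3$, then $|\phi'|/t$ is nonincreasing, and
$\int_0^a(\{t\}-\frac t{2m})\,t\,dt\ge0$ for $0<a\le m$. The second mean value
theorem then gives \eqref{frac}.

Finally let $\Omega$ be convex, and put
$\sigma=|\partial\sR\setminus\partial\Omega|$. A point of $U_t$ either lies on an
inner normal segment of length $t$ over $\partial\sR\setminus\partial\Omega$, or
is within distance $t$ of $\Omega$. Points of the first kind fill a volume of at
most $\sigma t$. For $\tau>0$, the sets $\{x\in\sR:\dist(x,\Omega)=\tau\}$ and
$\partial\Omega\cap\partial\sR$ are disjoint parts of the boundary of the convex
set $\{x\in\sR:\dist(x,\Omega)<\tau\}$. The former therefore has area at most
$\sigma$. By the coarea formula, points of the second kind also fill a volume of
at most $\sigma t$.
\end{proof}

\begin{rem}\rm
The constant that plays the role of $\gamma_n$ in \cite{JL} is $C_1(n-1)$. It
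equals $2/3$ for $n=2$ and is less than $1.1$ for every $n$; for $n\ge6$, insert
$\Gamma(p+\frac32)\le\sqrt{p+1}\,\Gamma(p+1)$ with $p=\frac{n-1}2$ into its
definition. Hence Proposition \ref{prop-rect} implies the upper bound of
\cite[Corollary 1.6]{JL} for convex domains. It also implies the upper bound of
\cite[Theorem 1.5]{JL} when $A'=C_{Lip}(\Omega)|\partial U|$, the value used in
\cite[(4.2)]{JL}. We keep $A'$ as a hypothesis because we do not see how this
value follows from \eqref{clip} alone. Theorem \ref{thm-loss} does not depend on
this point.
\end{rem}

\end{document}
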